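\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\elbe}{\approxeq}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eemb}{\preccurlyeq}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\DgSp}{DgSp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A characterization of elementary bi-embeddability spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

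\begin{abstract}
We determine which sets of Turing degrees are elementary bi-embeddability
spectra of countable structures. They are exactly the spectra of classes of
$\Sigma^1_1$ equivalence relations coarser than isomorphism on which the
co-spectrum is constant. In particular, every isomorphism spectrum is the
elementary bi-embeddability spectrum of a graph. The converse fails, and
elementary bi-embeddability spectra are not closed under the jump, which
answers a question of Rossegger. For $\Delta^1_1$ sets of degrees the
characterization becomes a local criterion that mentions neither structures nor
equivalence relations.
\end{abstract}

\maketitle

\section{Introduction}

The degree spectrum of a countable structure, which goes back to
Richter~\cite{richter} and Knight~\cite{knight}, is the collection of oracles
that compute an isomorphic copy of it. Which collections arise in this way is a
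basic problem of computable structure theory. The same problem can be posed for
any equivalence relation in place of isomorphism~\cite{fst,montalban15,yu}. It
has been studied for elementary equivalence~\cite{am}, for $\Sigma_n$
equivalence~\cite{fst}, for bi-embeddability~\cite{frs}, and for elementary
bi-embeddability~\cite{rossegger18,rossegger22}, the relation $\elbe$ that holds
between two structures when each embeds elementarily in the other.

The spectra of $\elbe$ are known to differ from the spectra of
theories~\cite{rossegger18}. Their relationship with isomorphism spectra has been
harder to understand. Rossegger~\cite{rossegger22} proved that $\elbe$ is a
complete analytic equivalence relation, and that the jump inversion of any
bi-embeddability spectrum of a graph is an $\elbe$-spectrum. He pointed out that
no one had succeeded in separating $\elbe$-spectra from isomorphism spectra, and
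asked whether $\elbe$-spectra are closed under the jump. As far as we know,
neither inclusion between the two classes of spectra had been decided.
Completeness alone does not help with this. A reduction to $\elbe$ controls only
the structures in its range, whereas a spectrum depends on \emph{all} structures
elementarily bi-embeddable with a given one.

In this article we characterize the $\elbe$-spectra. The \emph{co-spectrum}
$\co(S)$ of a set $S\subseteq2^\omega$ is the family of subsets of $\omega$ that
are c.e.\ in every member of $S$. The co-spectrum of a structure is that of its
isomorphism spectrum~\cite{soskov}. It is determined by the existential types
that the structure realizes~\cite{knight}, so it is an invariant of $\elbe$. We
show that, apart from definability, this invariance is the only restriction on
$\elbe$-spectra. The restriction can be stated without reference to structures.

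\begin{definition}\label{def:tame}
The \emph{traces} of a continuous map $f\colon\omega^\omega\to2^\omega$ are the
trees
\[
 \tr_f(s)=\{\sigma\in2^{<\omega}:\sigma\subset f(z)\text{ for some }z\supset s\},
 \qquad s\in\omega^{<\omega}.
\]
The map $f$ is \emph{$S$-tame} if $\ran f\subseteq S$ and each trace of $f$ is
c.e.\ in every member of $S$. No uniformity in $s$ is required.
\end{definition}

Let $\elbe_n$ be bi-embeddability by $\Sigma_n$-elementary embeddings, and let
$\elbe_\omega$ be $\elbe$.

\begin{theorem}\label{thm:main}
Let $S\subseteq2^\omega$ and $1\le n\le\omega$. The following are equivalent.
\begin{enumerate}
\item $S$ is the elementary bi-embeddability spectrum of a graph.
\item $S$ is the $\elbe_n$-spectrum of a structure.
\item $S=\DgSp_E(\A)$ for a structure $\A$ and a $\Sigma^1_1$ equivalence
 relation $E$ containing isomorphism such that all structures $E$-equivalent to
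 $\A$ have the same co-spectrum.
\item $S$ is the Turing upward closure of a class $P$ of a $\Sigma^1_1$
 equivalence relation on $2^\omega$, and a single Turing functional computes an
 $S$-tame map from each member of $P$.
\end{enumerate}
\end{theorem}

Every $\elbe$-spectrum is $\Sigma^1_1$ relative to each of its members. With
$\Delta^1_1$ in place of $\Sigma^1_1$, both the equivalence relation and the
uniformity can be removed from the characterization.

\begin{theorem}\label{thm:local}
Let $S\subseteq2^\omega$ be nonempty, closed upwards under $\le_T$, and
$\Delta^1_1(X)$ for every $X\in S$. The following are equivalent.
\begin{enumerate}
\item $S$ is the elementary bi-embeddability spectrum of a graph.
\item $S$ is a union of isomorphism spectra that all have the same co-spectrum.
\item Every member of $S$ computes an $S$-tame map.
\end{enumerate}
\end{theorem}

The characterization settles the comparison with isomorphism in both directions,
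and it answers \cite[Question~2]{rossegger22}.

\begin{theorem}\label{thm:iso}
Every isomorphism spectrum is the elementary bi-embeddability spectrum of a
graph. On the other hand, there is a graph whose elementary bi-embeddability
spectrum $S$ is not the isomorphism spectrum of any structure. Moreover, the jump
of $S$ is not an elementary bi-embeddability spectrum.
\end{theorem}

All three results rest on an interpolation theorem, Theorem~\ref{thm:interp}. It
gives a computable reduction $X\mapsto\M_X$ of a $\Sigma^1_1$ quasi-order to
elementary embeddability that controls what is computed by \emph{every} structure
lying elementarily between $\M_Y$ and $\M_X$. Section~\ref{sec:background}
contains conventions and two standard lemmas. The interpolation theorem is proved
in Section~\ref{sec:interp}, and Theorems~\ref{thm:main}--\ref{thm:iso} are
derived from it in Section~\ref{sec:spectra}.

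\section{Background}\label{sec:background}

Languages are nonempty, computable and relational, and structures have universe
$\omega$. An effective listing of the statements $R(n_1,\dots,n_k)$ identifies
$\Mod(\Lang)$ with $2^\omega$. Pointclasses are lightface. We identify
$2^{<\omega}$ with $\omega$ when convenient, and $\le_e$ denotes enumeration
reducibility.

For $P\subseteq2^\omega$ let $P^\uparrow$ be the set of reals that compute a
member of $P$. For an equivalence relation $E$ on $\Mod(\Lang)$ let
\[
 \DgSp_E(\A)=\{\B:\B\mathrel{E}\A\}^\uparrow,
 \qquad \co(\A)=\co(\DgSp_{\cong}(\A)).
\]
In \cite{rossegger22} spectra are defined with $\equiv_T$ in place of $\le_T$. By
Knight's upward closure theorem~\cite{knight}, the two conventions agree for
$\cong$ and $\elbe_n$ unless $\A$ is automorphically trivial. The structures that
we build are never automorphically trivial. The \emph{jump} of $S$ is
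$S'=\{X':X\in S\}^\uparrow$.

We write $\A\emb\B$ if $\A$ embeds in $\B$. We write $\A\eemb_n\B$ if some
embedding preserves and reflects all finitary $\Sigma_n$ formulas, and
$\A\eemb\B$ if some embedding is elementary. These relations are $\Sigma^1_1$, and
so are the associated equivalence relations $\elbe_n$ and $\elbe$. We use two
published facts about spectra.

\begin{theorem}[{\cite[Section~4]{rossegger22}}]\label{thm:graphs}
For every structure $\A$ there is a graph $\mathcal G$ with
$\DgSp_{\elbe}(\mathcal G)=\DgSp_{\elbe}(\A)$.
\end{theorem}

\begin{theorem}[\cite{montalban09,ss}]\label{thm:jump}
If $S$ is an isomorphism spectrum, then so is $S'$.
\end{theorem}

For continuous $f\colon\omega^\omega\to2^\omega$, let $I(f)$ be the family of sets
that are enumeration reducible to a finite join of traces of $f$. Note that every
co-spectrum is closed under joins and closed downwards under $\le_e$. The next two
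lemmas restate Knight's description of co-spectra~\cite{knight} in terms of
traces.

\begin{lemma}\label{lem:baire}
Let $f\colon\omega^\omega\to2^\omega$ be continuous. If $W$ is c.e.\ in $f(z)$ for
a nonmeager set of $z$, then $W\le_e\tr_f(s)$ for some $s$. In particular, if $f$
is $S$-tame, then $I(f)=\co(S)$.
\end{lemma}

\begin{proof}
There are $e$ and $s$ such that $\{z:W=W_e^{f(z)}\}$ is dense among the extensions
of $s$. We claim that
\[
 W=\{m:m\in W_e^\sigma\text{ for some }\sigma\in\tr_f(s)\}.
\]
For the inclusion from left to right, consider any $z\supset s$ in the dense set.
Conversely, if $\sigma\in\tr_f(s)$, then $\{z\supset s:\sigma\subset f(z)\}$ is
nonempty and open. It therefore meets the dense set, and $W_e^\sigma\subseteq W$.

If $f$ is $S$-tame, this shows that $\co(S)\subseteq I(f)$. The other inclusion
holds because the traces of $f$ belong to $\co(S)$.
\end{proof}

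\begin{lemma}\label{lem:copies}
Every structure $\A$ uniformly computes a map
$g_\A\colon\omega^\omega\to2^\omega$ whose range is the isomorphism class of $\A$
and for which $I(g_\A)=\co(\A)$. If $\A\eemb_1\B$, then
$\co(\A)\subseteq\co(\B)$.
\end{lemma}

\begin{proof}
Let $\bar a_\emptyset$ be the empty tuple. Given $\bar a_s$, let
$(\bar a_{s^\frown k})_{k\in\omega}$ effectively list the injective tuples that
properly extend $\bar a_s$ and contain the number $|s|$. Then
$\pi_z=\bigcup_n\bar a_{z\rest n}$ is a permutation of $\omega$, and the $\pi_z$
with $z\supset s$ are exactly the permutations extending $\bar a_s$. Let $g_\A(z)$
be the pullback of $\A$ along $\pi_z$. The range of $g_\A$ is the isomorphism
class of $\A$, so $\co(\A)\subseteq I(g_\A)$ by Lemma~\ref{lem:baire}.

The statement $\sigma\in\tr_{g_\A}(s)$ says that $\bar a_s$ extends to an
injective tuple satisfying the finitely many literals listed by $\sigma$. This is
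an existential formula about $\bar a_s$, found effectively from $\sigma$. Hence,
if $\A\eemb_1\B$, then each trace of $g_\A$ is c.e.\ in every copy of $\B$, and so
$I(g_\A)\subseteq\co(\B)$. This gives the second assertion, and the case $\B=\A$
completes the first.
\end{proof}

\section{An interpolation theorem for elementary embeddability}\label{sec:interp}

Throughout this section we fix a Turing functional $\Phi$ with binary output and
two oracles, $X\in2^\omega$ and $z\in\omega^\omega$. For $s\in\omega^{<\omega}$,
let $\Phi(X,s)$ be the longest string of length at most $|s|$ whose bits are each
computed within $|s|$ steps, with all queries to $z$ answered by $s$. We call $X$
\emph{total} if $f_X(z)=\bigcup_n\Phi(X,z\rest n)$ is infinite for every $z$. For
arbitrary $X$ let
\[
 \tr_X(s)=\{\sigma:\sigma\subseteq\Phi(X,s')\text{ for some }s'\supseteq s\}.
\]
These sets are uniformly c.e.\ in $X$, and
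\begin{equation}\label{eq:union}
 \tr_X(s)=\bigcup_{k\in\omega}\tr_X(s^\frown k).
\end{equation}
Let $(s_j)_{j\in\omega}$ effectively list $\omega^{<\omega}$. Let
$V^X_{\langle e,n\rangle}\subseteq2^{<\omega}$ be the result of applying the $e$th
enumeration operator to $\bigoplus_{j\le n}\tr_X(s_j)$, and put
$I(X)=\{V_i^X:i\in\omega\}$. The sets $V^X_i$ are uniformly c.e.\ in $X$, and every
finite set is among them. If $X$ is total, then $\tr_X=\tr_{f_X}$ and
$I(X)=I(f_X)$.

\begin{theorem}\label{thm:interp}
Let $\sqsubseteq$ be a $\Sigma^1_1$ quasi-order on $2^\omega$ such that
$Y\sqsubseteq X$ implies $I(Y)\subseteq I(X)$. There are structures $\M_X$,
uniformly computable from $X\in2^\omega$, with the following properties.
\begin{enumerate}
\item[(a)] If $Y\sqsubseteq X$, then $\M_Y\eemb\M_X$.
\item[(b)] If $\M_Y\emb\D\eemb_1\M_X$, then there is $Z$ with
 $Y\sqsubseteq Z\sqsubseteq X$ such that, if $Z$ is total, $\D$ computes an
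 element of $\ran f_Z$.
\end{enumerate}
\end{theorem}

Taking $\D=\M_X$ in (b) shows that $X\mapsto\M_X$ reduces $\sqsubseteq$ to
$\eemb$. If $\Phi$ ignores its oracles, the hypothesis on $I$ is automatic, and
by relativization we recover the completeness of $\eemb$ proved
in~\cite{rossegger22}.

Here is the plan. To each total $Z$ we associate a labelled tree from which, and
from any $\Sigma_1$-elementary part of which, one can compute an element of
$\ran f_Z$. The structure $\M_X$ has to accommodate these trees for all
$Z\sqsubseteq X$. There may be uncountably many such $Z$, but all their labels lie
in $I(X)$. So $\M_X$ will contain trees in which the indices of the labels are
\emph{guessed}. It will also contain the finite approximations to sequences
$Z_k\sqsubseteq\dots\sqsubseteq Z_0=X$. When an approximation contradicts a guess,
the two together define the root of a new tree, which involves one step of guessing
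fewer. A structure $\D$ as in (b) contains all approximations to some such
sequence. Hence a tree of $\D$ with the fewest steps of guessing contains only
correct guesses.

Several ingredients have precedents. Concatenation of witnesses for a quasi-order
underlies the normal form of Louveau and Rosendal~\cite{lr}. Hiding a relation from
first-order logic by means of non-isolated types is the mechanism of the reduction
in~\cite{rossegger22}. The coding of c.e.\ labels by added witnesses is a simple
form of Marker's extension~\cite{marker}. The trees of
Section~\ref{sec:trees} are related to the tree of tuples of Friedman and
Stanley~\cite{fs}. That tree is an isomorphism invariant, but it need not compute a
copy of the structure~\cite{htm}; see also~\cite{ghtk}. Our trees do compute a
copy, at the price of depending on the presentation.

\subsection{Labelled trees}\label{sec:trees}

A \emph{labelled tree} is a countable rooted tree of height $\omega$ with a label
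$\ell(t)\subseteq2^{<\omega}$ at each node $t$, such that the root has label
$2^{<\omega}$ and the label of a child is contained in that of its parent. The
\emph{$N$-pattern} of $t$ is $\ell(t)\cap2^{<N}$. The tree is \emph{rich} if, for
all $t$ and $N$, every subset of the $N$-pattern of $t$ is the $N$-pattern of
infinitely many children of $t$.

Let $U$ be the following computable tree. Its nodes of height $n\ge1$ are the
sequences
\[
 t=(r;u_1,K_1;\dots;u_n,K_n),
\]
where $r\in\omega$, each $K_p$ is a finite subset of $2^{<\omega}$, each $u_p$ is a
nonempty finite subset of $\omega^p$, and every member of $u_{p+1}$ extends a
member of $u_p$. The parent of $t$ is obtained by deleting the last pair if $n>1$,
and it is the root if $n=1$. For $X\in2^\omega$ give $t$ the label
\[
 \ell_X(t)=\Bigl(2^{<r}\cup\bigcup_{s\in u_n}\tr_X(s)\Bigr)
 \setminus(K_1\cup\dots\cup K_n).
\]
By \eqref{eq:union} this makes $U$ a labelled tree. There is a computable function
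$t\mapsto i(t)$ such that
\begin{equation}\label{eq:index}
 \ell_X(t)=V^X_{i(t)}\quad\text{for all }X\text{ and }t.
\end{equation}

\begin{lemma}\label{lem:Urich}
For every $X$, the labelled tree $(U,\ell_X)$ is rich.
\end{lemma}

\begin{proof}
Let $t$ be as displayed above, and let $J$ be a subset of its $N$-pattern. By
\eqref{eq:union} there is a nonempty finite set $u_{n+1}\subseteq\omega^{n+1}$ of
extensions of members of $u_n$ such that each $\sigma\in J$ of length at least $r$
lies in $\tr_X(s)$ for some $s\in u_{n+1}$. Each of the infinitely many finite sets
$K_{n+1}$ with $K_{n+1}\cap2^{<N}=2^{<N}\setminus J$ then gives a child with
$N$-pattern $J$. If $t$ is the root, take $r=N$, choose $u_1$ arbitrarily, and
choose $K_1$ in the same way.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $Z$ be total.
\begin{enumerate}
\item Let $t\in U$ be a non-root node with first entry $r$. Then $\ell_Z(t)$ is
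 infinite, and each $\sigma\in\ell_Z(t)$ with $|\sigma|\ge r$ has a proper
 extension in $\ell_Z(t)$.
\item Let $t_1,t_2,\dots$ be a path through $U$, where $t_n$ has height $n$ and
 first entry $r$. If $\sigma_1\subsetneq\sigma_2\subsetneq\cdots$,
 $|\sigma_1|\ge r$, and $\sigma_n\in\ell_Z(t_n)$ for all $n$, then
 $\bigcup_n\sigma_n\in\ran f_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n$ be the height of $t$. If $z$ extends a member of $u_n$, then all but
finitely many initial segments of $f_Z(z)$ lie in $\ell_Z(t)$. Such $z$ exist, and
each $\sigma\in\ell_Z(t)$ with $|\sigma|\ge r$ is an initial segment of $f_Z(z)$
for one of them.

(2) Choose $z_n$ with $z_n\rest n\in u_n$ and $\sigma_n\subset f_Z(z_n)$. For
$n\ge p$ the string $z_n\rest p$ lies in the finite set $u_p$. Hence a subsequence
of $(z_n)$ converges to some $z$, and by continuity $f_Z(z)=\bigcup_n\sigma_n$.
\end{proof}

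We now add the guesses. For $m\in\omega$ let $G_m$ be the tree of finite sequences
\[
 x=\bigl((t_1,\bar\imath^{\,1}),\dots,(t_n,\bar\imath^{\,n})\bigr),\qquad n\ge0,
\]
ordered by extension, in which $t_p\in U$ has height $p$, $t_{p+1}$ is a child of
$t_p$, and $\bar\imath^{\,p}=(i^p_0,\dots,i^p_m)\in\omega^{m+1}$ satisfies
$i^p_m=i(t_p)$. If $n\ge1$, we call $\bar\imath^{\,n}$ the \emph{guess} of $x$ and
put
\[
 \ell_X(x)=\bigcap_{p=1}^nV^X_{i^p_0}.
\]
The root has no guess and has label $2^{<\omega}$.

\begin{lemma}\label{lem:Grich}
For all $m$ and $X$, the labelled tree $(G_m,\ell_X)$ is rich.
\end{lemma}

\begin{proof}
By \eqref{eq:index}, $(G_0,\ell_X)$ is isomorphic to $(U,\ell_X)$, so
Lemma~\ref{lem:Urich} applies. Let $m\ge1$ and let $J$ be a subset of the
$N$-pattern of $x$. The entry $i_0$ of the guess of a child of $x$ is
unconstrained, so we may choose it with $V^X_{i_0}=J$. The new node of $U$ can be
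chosen in infinitely many ways, and each choice gives a child with label $J$.
\end{proof}

\subsection{The structures $\M_X$}

The set of triples $(Y,h,X)\in2^\omega\times\omega^\omega\times2^\omega$ such that
\begin{equation}\label{eq:link}
 Y\sqsubseteq X\quad\text{and}\quad V^Y_i=V^X_{h(i)}\text{ for all }i
\end{equation}
is $\Sigma^1_1$. Fix a computable tree $T$ on $2\times\omega\times\omega\times2$
such that \eqref{eq:link} holds if and only if $(Y,h,w,X)$ is a path through $T$
for some $w$. We call such a path a \emph{link from $Y$ to $X$}. By the hypothesis
of Theorem~\ref{thm:interp}, there is a link from $Y$ to $X$ if and only if
$Y\sqsubseteq X$. The first, second and fourth coordinates of a link, or of a node
of $T$, are its \emph{source}, its \emph{translation} and its \emph{target}.

An \emph{$X$-chain} of \emph{width} $k\ge1$ and \emph{length} $n\ge0$ is a tuple
$y=(d_1,\dots,d_k)$ of nodes of $T$ of length $n$ such that the target of $d_1$ is
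$X\rest n$ and the target of $d_{j+1}$ is the source of $d_j$ for $1\le j<k$. There
are infinitely many $X$-chains, since there is a link from $X$ to itself. We
define three relations on $X$-chains.
\begin{itemize}
\item For $b\in\{0,1\}$, let $y\to_by'$ if $y=(d_1,\dots,d_k)$ and
 $y'=(d'_1,\dots,d'_k)$ have the same width, each $d'_j$ is a child of $d_j$ in
 $T$, and the last bit of the source of $d'_k$ is $b$.
\item Let $y\to_2y'$ if $y=y'$ and $y$ has length $0$.
\end{itemize}

\begin{definition}
Let $y=(d_1,\dots,d_k)$ be a chain of length $n$, and let $\eta_j\in\omega^n$ be
the translation of $d_j$. We say that $y$ \emph{refutes} $x\in G_m$ if $x$ has a
guess $(i_0,\dots,i_m)$ and, for some $j$ with $1\le j\le\min(k,m)$,
\[
 i_j<n\quad\text{and}\quad\eta_j(i_j)\ne i_{j-1}.
\]
\end{definition}

Roots and nodes of $G_0$ are never refuted. The elements of $\M_X$ are of four
kinds, which we take to be disjoint.

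\begin{enumerate}
\item \emph{Chains.} These are the $X$-chains.
\item \emph{Markers.} For all $b\le2$, all $X$-chains $y,y'$ and all $n\in\omega$
 there is a marker $(b,y,y',n)$. If $y\to_by'$, there is one further marker
 $(b,y,y',\infty)$.
\item \emph{Vertices.} These are the sequences $v=(y_0,x_0,\dots,y_q,x_q)$ in which
 each $y_p$ is an $X$-chain and $x_p\in G_{m_p}$. Here $m_0$ is the width of $y_0$
 and
 \[
  m_{p+1}=\begin{cases}m_p-1&\text{if $y_{p+1}$ refutes $x_p$,}\\
  m_p&\text{otherwise.}\end{cases}
 \]
 The \emph{rank} of $v$ is $m_q$, and its \emph{label} is $\ell_X(v)=\ell_X(x_q)$.
\item \emph{Flags.} For each vertex $v$ and each $\sigma\in\ell_X(v)$ there is a
 flag $(v,\sigma)$.
\end{enumerate}

The \emph{children} of a vertex are obtained by replacing its last entry $x_q$ by a
child of $x_q$ in $G_{m_q}$. A vertex is a \emph{root} if $x_q$ is the root
$\emptyset$. Thus the roots are the vertices
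\[
 \rho(y)=(y,\emptyset)\quad\text{and}\quad\rho(v,y)=v^\frown(y,\emptyset).
\]

The language of $\M_X$ has relation symbols $H_b$ for $b\le2$, $Q_n$ for
$n\in\omega$, $C$, $R_0$, $R_1$, and $P_\sigma$ for $\sigma\in2^{<\omega}$. Exactly
the following instances hold:
\begin{itemize}
\item $H_b(e,y,y')$ for each marker $e=(b,y,y',n)$ with $n\in\omega\cup\{\infty\}$;
\item $Q_n(e)$ for each marker $e=(b,y,y',n)$ with $n\in\omega$;
\item $C(v,v')$ whenever $v'$ is a child of the vertex $v$;
\item $R_0(y,\rho(y))$ and $R_1(v,y,\rho(v,y))$ for each chain $y$ and vertex $v$;
\item $P_\sigma(v,c)$ for each flag $c=(v,\sigma)$.
\end{itemize}

The elements form an infinite set of finite objects that is uniformly c.e.\ in $X$,
and the relations are decidable on these objects. Pulling back along an injective
enumeration gives a presentation of $\M_X$ on $\omega$ that is uniformly computable
from $X$. Since $\M_X$ contains an infinite directed $C$-path and $C$ is
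asymmetric, it is not automorphically trivial.

\subsection{Links induce elementary embeddings}

Suppose that $Y\sqsubseteq X$, and fix a link $\lambda$ from $Y$ to $X$ with
translation $h$. We define a map $\iota\colon\M_Y\to\M_X$.

For a $Y$-chain $y=(d_1,\dots,d_k)$ of length $n$ let
\[
 \iota y=(\lambda\rest n,d_1,\dots,d_k).
\]
This is an $X$-chain, and $y\to_by'$ implies $\iota y\to_b\iota y'$. We may
therefore put $\iota(b,y,y',n)=(b,\iota y,\iota y',n)$ for every marker, including
those with $n=\infty$.

For $x\in G_m$ let $x^+\in G_{m+1}$ be obtained by replacing every tuple
$(i_0,\dots,i_m)$ occurring in $x$ by $(h(i_0),i_0,\dots,i_m)$. By \eqref{eq:link}
we have $\ell_X(x^+)=\ell_Y(x)$. Moreover,
\begin{equation}\label{eq:refute}
 \iota y\text{ refutes }x^+\iff y\text{ refutes }x.
\end{equation}
Indeed, $j=1$ cannot witness the left side, because the translation of
$\lambda\rest n$ is $h\rest n$. For $j\ge1$, the number $j+1$ witnesses the left
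side if and only if $j$ witnesses the right side. By \eqref{eq:refute} and
induction on $q$, the formula
\[
 \iota(y_0,x_0,\dots,y_q,x_q)=(\iota y_0,x_0^+,\dots,\iota y_q,x_q^+)
\]
sends a vertex of $\M_Y$ of rank $m$ to a vertex of $\M_X$ of rank $m+1$ with the
same label. Finally, put $\iota(v,\sigma)=(\iota v,\sigma)$ for each flag.

The map $\iota$ is injective and sends children of $v$ to children of $\iota v$. It
also satisfies $\iota\rho(y)=\rho(\iota y)$ and
$\iota\rho(v,y)=\rho(\iota v,\iota y)$. Let $\Lang_N$ be the finite language
obtained by discarding the $Q_n$ with $n\ge N$ and the $P_\sigma$ with
$|\sigma|\ge N$.

\begin{lemma}\label{lem:elementary}
For every $N$ and every finite $F\subseteq\M_Y$ there is an isomorphism $\theta$
between the $\Lang_N$-reducts of $\M_Y$ and $\M_X$ that agrees with $\iota$ on $F$.
\end{lemma}

\begin{proof}
Enlarge $F$, keeping it finite, so that it has the following closure properties.
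With a marker it contains the two chains of that marker. With a flag it contains
the vertex of that flag. With a non-root vertex it contains the parent. With
$\rho(y)$ it contains $y$, and with $\rho(v,y)$ it contains $v$ and $y$.

Several times below we choose a bijection between two countably infinite sets. In
each case $\iota$ maps the elements of $F$ in the first set into the second set, by
the closure properties of $F$ and the earlier choices. We always choose the
bijection to agree with $\iota$ on these finitely many elements.

\emph{Chains.} Choose a bijection $\theta$ from the $Y$-chains to the $X$-chains.

\emph{Markers.} Fix $b$, $y$ and $y'$. For $n<N$ send $(b,y,y',n)$ to
$(b,\theta y,\theta y',n)$. Choose a bijection from the remaining markers
$(b,y,y',\cdot)$ to the remaining markers $(b,\theta y,\theta y',\cdot)$. Both sets
are countably infinite whether or not they contain a marker with index $\infty$,
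and no predicate $Q_n$ of $\Lang_N$ holds on them.

\emph{Vertices.} Give $\rho(y)$ depth $0$. If $v$ has depth $d$, give depth $d+1$
to its children and to the vertices $\rho(v,y)$. Each vertex is obtained in exactly
one way by these operations. By recursion on $d$ we define a bijection between the
vertices of depth $d$ that preserves $N$-patterns. Let
$\theta\rho(y)=\rho(\theta y)$. Given $\theta v$, let
$\theta\rho(v,y)=\rho(\theta v,\theta y)$. This preserves $N$-patterns because all
roots have the same label. Now let $J$ be a subset of the common $N$-pattern of $v$
and $\theta v$. By Lemma~\ref{lem:Grich}, each of $v$ and $\theta v$ has infinitely
many children with $N$-pattern $J$, whatever its rank. Choose a bijection between
these two sets of children. As $J$ varies, this matches all children of $v$ with
all children of $\theta v$.

\emph{Flags.} For $|\sigma|<N$ send $(v,\sigma)$ to $(\theta v,\sigma)$. Since
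$\theta$ preserves $N$-patterns, this is a bijection between the flags with
$|\sigma|<N$. On each side infinitely many flags remain, and they take part in no
relation of $\Lang_N$. Choose a bijection between them.

By construction $\theta$ is a bijection that preserves and reflects every relation
of $\Lang_N$ and agrees with $\iota$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}(a)]
Let $\varphi$ be a formula and $\bar a$ a tuple from $\M_Y$. Apply
Lemma~\ref{lem:elementary} with $\varphi$ in the language $\Lang_N$ and $\bar a$
contained in $F$. Then $\M_Y\models\varphi(\bar a)$ if and only if
$\M_X\models\varphi(\theta\bar a)$, and $\theta\bar a=\iota\bar a$. So $\iota$ is
an elementary embedding.
\end{proof}

\subsection{Decoding an intermediate structure}

\begin{proof}[Proof of Theorem~\ref{thm:interp}(b)]
Let $D\subseteq\M_X$ be the image of $\D$ under a $\Sigma_1$-elementary embedding,
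and let $\kappa\colon\M_Y\to\M_X$ be an embedding with range contained in $D$.

\emph{Step 1: $D$ contains the approximations to a sequence of links from $Y$ to
$X$.} If $y\to_by'$ in $\M_Y$, then the marker $e=(b,y,y',\infty)$ satisfies
$H_b(e,y,y')$ and none of the $Q_n$. Hence $\kappa e$ must be the marker
$(b,\kappa y,\kappa y',\infty)$, and so $\kappa y\to_b\kappa y'$.

Let $\mu$ be a link from $Y$ to itself. Let $y_n\in D$ be the image under $\kappa$
of the $Y$-chain $(\mu\rest n)$ of width one. Then
\[
 y_0\to_2y_0\quad\text{and}\quad y_n\to_{Y(n)}y_{n+1}\text{ for all }n.
\]
Thus the $y_n$ are $X$-chains of a common width $k$, the length of $y_n$ is $n$,
and $y_{n+1}$ extends $y_n$ coordinatewise. Their union is a tuple of links
$(\lambda_1,\dots,\lambda_k)$, where $\lambda_j$ is a link from some $Z_j$ to
$Z_{j-1}$, with $Z_0=X$ and $Z_k=Y$. In particular, $Y\sqsubseteq Z_j\sqsubseteq X$
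for all $j\le k$. Let $h_j$ be the translation of $\lambda_j$.

\emph{Step 2: some tree has only correct guesses in $D$.} The element $\rho(v,y)$
is the unique solution of $R_1(v,y,\cdot)$ in $\M_X$. By $\Sigma_1$-elementarity it
lies in $D$ whenever $v$ and $y$ do. For the same reason $\rho(y_0)\in D$, and this
root has rank $k$. Let $m\le k$ be the least rank of a root in $D$, let $v_0\in D$
be a root of rank $m$, and put $Z=Z_m$.

Suppose that $v_1,\dots,v_n\in D$, where $n\ge1$ and each $v_p$ is a child of
$v_{p-1}$. The last entry of $v_p$ has the form
\[
 x_p=\bigl((t_1,\bar\imath^{\,1}),\dots,(t_p,\bar\imath^{\,p})\bigr)\in G_m.
\]
We claim that
\begin{equation}\label{eq:correct}
 \ell_X(v_n)=\ell_Z(t_n).
\end{equation}
Fix $p$ with $1\le p\le n$. No $y_l$ refutes $x_p$, since otherwise
$\rho(v_p,y_l)$ would be a root of rank $m-1$ in $D$. Taking $l$ large and using
$m\le k$, we get $h_j(i^p_j)=i^p_{j-1}$ for $1\le j\le m$. By \eqref{eq:link} and
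\eqref{eq:index},
\[
 V^X_{i^p_0}=V^{Z_1}_{i^p_1}=\dots=V^{Z_m}_{i^p_m}=V^Z_{i(t_p)}=\ell_Z(t_p).
\]
Intersecting over $p\le n$ gives \eqref{eq:correct}.

\emph{Step 3: the computation.} Assume that $Z$ is total. By
$\Sigma_1$-elementarity $v_0$ has a child $v_1\in D$. Let $r$ be the first entry of
the corresponding node $t_1\in U$. By \eqref{eq:correct} and
Lemma~\ref{lem:paths}(1), we can fix $\sigma_1\in\ell_X(v_1)$ with
$|\sigma_1|\ge r$. Given $v_n\in D$ and $\sigma_n\in\ell_X(v_n)$, search for a
string $\sigma_{n+1}\supsetneq\sigma_n$ and elements $v_{n+1},c\in D$ such that
\[
 C(v_n,v_{n+1})\wedge P_{\sigma_{n+1}}(v_{n+1},c).
\]
The search halts. Indeed, by \eqref{eq:correct} and Lemma~\ref{lem:paths}(1) there
is $\tau\supsetneq\sigma_n$ in $\ell_X(v_n)$. By Lemma~\ref{lem:Grich} some child
of $v_n$ has $\tau$ in its label. So
$\exists v\,\exists c\,(C(v_n,v)\wedge P_\tau(v,c))$ holds in $\M_X$, and hence it
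holds in $D$.

This procedure uses only the atomic diagram and the parameters $v_1$ and
$\sigma_1$, so it can be carried out computably in $\D$. The vertices $v_n$
determine a path $t_1,t_2,\dots$ through $U$, and $\sigma_n\in\ell_Z(t_n)$ for all
$n$ by \eqref{eq:correct}. By Lemma~\ref{lem:paths}(2), the $\D$-computable real
$\bigcup_n\sigma_n$ belongs to $\ran f_Z$.
\end{proof}

\section{Degree spectra}\label{sec:spectra}

We begin with the general characterization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (1) and (2) implies (3). Take $E$ to be $\elbe$ or $\elbe_n$,
respectively. By Lemma~\ref{lem:copies}, $E$-equivalent structures have the same
co-spectrum.

Assume (3), and let $P$ be the $E$-class of $\A$. Then $S=P^\uparrow$. Since $P$ is
closed under isomorphism, the common co-spectrum of its members is $\co(S)$. For
$\B\in P$, the map $g_\B$ of Lemma~\ref{lem:copies} has its range in $P$ and its
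traces in $\co(\B)=\co(S)$. So $g_\B$ is $S$-tame, and (4) holds.

Assume (4), with equivalence relation $E$ and functional $\Phi$. In the notation of
Section~\ref{sec:interp}, let
\[
 Y\sqsubseteq X\iff Y\mathrel{E}X\text{ and }I(Y)=I(X).
\]
The second condition is arithmetical, so $\sqsubseteq$ is a $\Sigma^1_1$
equivalence relation to which Theorem~\ref{thm:interp} applies. Every $X\in P$ is
total and satisfies $I(X)=\co(S)$ by Lemma~\ref{lem:baire}. Hence $P$ is also a
class of $\sqsubseteq$. Fix $X\in P$. We claim that
\[
 S\subseteq\DgSp_{\elbe}(\M_X)\subseteq\DgSp_{\elbe_n}(\M_X)
 \subseteq\DgSp_{\elbe_1}(\M_X)\subseteq S.
\]
For the first inclusion, each $Y\in P$ computes $\M_Y$, and $\M_Y\elbe\M_X$ by
Theorem~\ref{thm:interp}(a). The next two inclusions are immediate. For the last,
let $\D\elbe_1\M_X$. By Theorem~\ref{thm:interp}(b), $\D$ computes an element of
$\ran f_Z$ for some $Z\in P$. As $f_Z$ is $S$-tame and $S$ is closed upwards,
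$\D\in S$. This proves the claim and hence (2). Theorem~\ref{thm:graphs} then
gives (1).
\end{proof}

For Theorem~\ref{thm:local} we need three standard facts of effective descriptive
set theory; see \cite[Chapter~4]{moschovakis} and \cite[Section~3]{hkl}.
\begin{itemize}
\item \emph{Coding.} There is a $\Pi^1_1$ set of pairs
 $(X,d)\in2^\omega\times\omega$, called codes, and there are sets $S_{X,d}$ indexed
 by the codes, such that for fixed $X$ the $S_{X,d}$ are exactly the
 $\Delta^1_1(X)$ subsets of $2^\omega$. On codes, the relation $Y\in S_{X,d}$ has
 both a $\Sigma^1_1$ and a $\Pi^1_1$ definition.
\item \emph{Selection.} If a $\Pi^1_1(X_0)$ relation on $2^\omega\times\omega$ has a
 nonempty section at each point of a $\Delta^1_1(X_0)$ set, then on that set it has
 a $\Delta^1_1(X_0)$ choice function.
\item \emph{Boundedness.} The order types in a $\Sigma^1_1(X_0)$ set of well-orders
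 are bounded below $\omega_1^{X_0}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:copies}, (1) implies (2). If (2) holds, then each $X\in S$
computes a structure $\B$ with $\DgSp_{\cong}(\B)\subseteq S$ and
$\co(\B)=\co(S)$. The map $g_\B$ is then $X$-computable and $S$-tame, so (3) holds.

Assume (3). We verify condition (4) of Theorem~\ref{thm:main}. Call a triple
$p=(X,d,e)$ \emph{valid} if $(X,d)$ is a code, $X\in S_{X,d}$, and the $e$th Turing
functional with oracle $X$ computes a total $S_{X,d}$-tame map. Validity is
$\Pi^1_1$. To see this, use the $\Pi^1_1$ definition of $S_{X,d}$ for the
conditions on $X$ and on the range, and use the $\Sigma^1_1$ definition to say that
each trace is c.e.\ in every member of $S_{X,d}$. Write $p\sim q$ if $p$ and $q$ are
valid and their codes name the same set. This relation is $\Pi^1_1$, symmetric and
transitive. Fix a computable assignment of linear orders $L_{p,q}$ such that
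$L_{p,q}$ is a well-order if and only if $p\sim q$.

Choose $X_0\in S$ with $\omega_1^{X_0}$ least possible. By hypothesis there is a
valid $p_0=(X_0,d_0,e_0)$ whose code names $S$. Also by hypothesis, for every
$X\in S$ there are $d,e$ with $(X,d,e)\sim p_0$. By selection we can choose such a
triple $p(X)$ as a $\Delta^1_1(X_0)$ function of $X\in S$. By boundedness there is
an infinite ordinal $\alpha<\omega_1^{X_0}$ into which all the orders
$L_{p(X),p_0}$ embed. By the choice of $X_0$, every member of $S$ computes a copy of
$\alpha$.

Consider pairs $(p,a)$ with $p=(X,d,e)$ and $a\in\omega$, coded as the reals
$0^{\langle d,e,a\rangle}1^\frown X$. Relate $(p,a)$ to $(q,b)$, where $q$ has first
entry $Y$, if $a$ and $b$ are indices of isomorphic linear orders relative to $X$
and $Y$, respectively, and $L_{p,q}$ embeds into these orders. This relation is
$\Sigma^1_1$, and hence so is the equivalence relation on $2^\omega$ that it
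generates. Let $P$ be the class of $(p_0,a_0)$, where $a_0$ is an index of a copy of
$\alpha$ relative to $X_0$.

By induction on the number of generating steps, for every $(p,a)\in P$ the order
with index $a$ has type $\alpha$, and $p\sim p_0$. Hence the first entry $X$ of $p$
lies in $S$, and the third entry is an index of an $S$-tame map relative to $X$.
Conversely, for each $X\in S$ we have $(p(X),a)\in P$ whenever $a$ is an index of a
copy of $\alpha$ relative to $X$. So $P^\uparrow=S$, and the members of $P$
uniformly compute $S$-tame maps.
\end{proof}

Rossegger's jump inversion theorem \cite[Theorem~3]{rossegger22} concerns
bi-embeddability classes of graphs. Condition (4) of Theorem~\ref{thm:main} shows
that the choice of equivalence relation plays no role in it.

\begin{corollary}\label{cor:inversion}
Let $K$ be a class of a $\Sigma^1_1$ equivalence relation on $2^\omega$, for
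instance a nonempty $\Sigma^1_1$ set. Then $S=\{X:X'\in K^\uparrow\}$ is the
elementary bi-embeddability spectrum of a graph.
\end{corollary}

\begin{proof}
View a real $X$ as a function on $\omega\times\omega$. Its \emph{limit} is the real
$n\mapsto\lim_jX(n,j)$, provided that all these limits exist. Declare two reals
equivalent if they are equal, or if both have limits and the limits are equivalent
under the given relation. This is a $\Sigma^1_1$ equivalence relation. The set $P$
of reals with limit in $K$ is one of its classes, and $P^\uparrow=S$ by the limit
lemma.

For $X\in P$ let $f_X(z)$ be obtained from $X$ by overwriting, for each $n$, the
beginning of the $n$th column with the $z(n)$th binary string. Then
$\ran f_X\subseteq P$. The trace at $s$ consists of the strings that agree, on the
first $|s|$ columns, with certain fixed eventually constant sequences. It is
therefore computable. So $f_X$ is $S$-tame, and Theorem~\ref{thm:main} applies.
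\end{proof}

The second paragraph of this proof works for any nonempty set $K$. Letting $K$
range over the subsets of an antichain of size continuum above $\emptyset'$, we get
$2^{2^{\aleph_0}}$ sets that satisfy condition (3) of Theorem~\ref{thm:local}. So
some definability hypothesis is needed in that theorem.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The first assertion is the implication from (3) to (1) in Theorem~\ref{thm:main},
with isomorphism as $E$.

For the others, let $A_0,A_1\ge_T\emptyset'$ be Turing incomparable arithmetical
sets, and let
\[
 S=\{X:A_0\le_TX'\text{ or }A_1\le_TX'\}.
\]
By Corollary~\ref{cor:inversion}, $S$ is the $\elbe$-spectrum of a graph. By
Friedberg's jump inversion theorem, $S'=\{A_0,A_1\}^\uparrow$.

The usual obstruction to unions of two cones (cf.\ \cite{soskov,rossegger18}) shows
that $S'$ is not an $\elbe$-spectrum. In our terms it runs as follows. If $S'$ were
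an $\elbe$-spectrum, there would be an $S'$-tame map $f$. For some $i$, the set of
$z$ with $A_i\le_Tf(z)$ would be nonmeager. By Lemma~\ref{lem:baire}, both $A_i$ and
its complement would belong to $\co(S')$. Then $A_i\le_TA_{1-i}$, a contradiction.

By the first assertion, $S'$ is not an isomorphism spectrum either. By
Theorem~\ref{thm:jump}, neither is $S$.
\end{proof}

Theorem~\ref{thm:main} applies to all sets, but we have removed its uniformity only
under the hypothesis of Theorem~\ref{thm:local}. That hypothesis is stronger than
the definability which spectra necessarily have.

\begin{question}
Does Theorem~\ref{thm:local} hold for upward closed sets that are only assumed to
be $\Sigma^1_1$ relative to each of their members?
\end{question}

By Theorem~\ref{thm:main}, all finite levels of elementarity from $\Sigma_1$ on give
the same spectra. The embeddings of Section~\ref{sec:interp} need not preserve
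infinitary formulas, so the proof does not cover the following relation.

\begin{question}
Which sets are spectra for bi-embeddability by embeddings that preserve and reflect
computable infinitary $\Sigma_2$ formulas? Is every isomorphism spectrum among
them?
\end{question}

\end{document}
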